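\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{subproof}{\par\noindent{\it Proof.}\ }{\hfill$\diamond$\par}
\newcommand{\dd}{\text{-}}

\title{\bf A short proof that $k$-vertex-critical $(P_6,\text{bull})$-free graphs have bounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper concerns the minimal obstructions to colouring graphs with no induced six-vertex path and no induced bull. Ju, Jooken, Goedgebeur and Huang proved, by a long case analysis combined with computer searches, that only finitely many of these graphs are $5$-vertex-critical. We give a short proof that uses no computer and quotes only Ramsey's theorem. The number of colours plays no role in it, so it shows that for every $k$ only finitely many $(P_6,\text{bull})$-free graphs are $k$-vertex-critical. The case $k=6$ answers a question of Belavadi and Ho\`ang.

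{\bf Keywords.} Graph colouring; Vertex-critical graphs; Bull-free graphs; Ramsey's theorem
\end{abstract}

\section{Introduction}

We consider finite graphs without loops or parallel edges, and all colourings are proper. We call a graph \emph{$k$-vertex-critical} when its chromatic number is $k$ and deleting any vertex makes it $(k-1)$-colourable. A graph is \emph{$(H_1,\ldots,H_s)$-free} when none of $H_1,\ldots,H_s$ occurs in it as an induced subgraph. The path with $n$ vertices is written $P_n$, and the \emph{bull} is obtained from $P_4$ by adding a vertex adjacent to exactly its two middle vertices.

The $(k+1)$-vertex-critical graphs are the minimal obstructions to $k$-colouring, and one would like to know which hereditary classes contain only finitely many of them. Among $P_6$-free graphs, 80 are $4$-vertex-critical~\cite{CGSZ20}, but infinitely many are $5$-vertex-critical~\cite{HMRSV15}. Maffray and Pastor~\cite{MP17} gave a polynomial-time $4$-colouring algorithm for $(P_6,\text{bull})$-free graphs and asked whether this class has finitely many $5$-vertex-critical members. Ju, Jooken, Goedgebeur and Huang~\cite{JJGH25} showed that it does. Their proof, the only one we know of, analyses the graph around an induced five-cycle in 44 claims. It also relies on the Strong Perfect Graph Theorem, on the theorem of~\cite{CGSZ20}, on a reduction by substitution and on seven exhaustive computer searches. More recently, Belavadi and Ho\`ang~\cite{BH26} proved finiteness for every $k$ in the smaller class of $(P_5,\text{bull})$-free graphs, and asked about $6$-vertex-critical $(P_6,\text{bull})$-free graphs.

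We prove that \emph{for every $k$, the number of $k$-vertex-critical $(P_6,\text{bull})$-free graphs is finite} (Theorem~\ref{thm:main}). The case $k=5$ is the theorem of~\cite{JJGH25}. None of the tools listed above is needed. Instead, one pigeonhole lemma about recolouring is used twice: first to show that a large critical graph in the class contains a large induced subdivided star, and then to show that it cannot contain one. The resulting bound on the order comes from Ramsey's theorem and is far too large to help in listing the graphs. Still, it has the usual consequence for algorithms.

\begin{corollary}
For fixed $k$, one can decide in polynomial time whether a $(P_6,\text{bull})$-free graph is $k$-colourable and, if it is not, find an induced subgraph of bounded order that is not $k$-colourable.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the $(k+1)$-vertex-critical graphs in the class have at most $c$ vertices for some $c=c(k)$. It suffices to test all induced subgraphs on at most $c$ vertices.
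\end{proof}

Several ingredients have precedents. The recolouring lemma is a many-set version of a lemma of Cameron, Goedgebeur, Huang and Shi~\cite{CGHS21}, in which one vertex set borrows the colours of another. Rz\k{a}\.zewski~\cite{Rz26} uses a similar count of colour sets for graphs excluding $P_4$ plus isolated vertices. Extracting a matching or a half graph with Ramsey's theorem is standard (see, e.g.,~\cite{L16}). Subdivided stars and half graphs are among the unavoidable induced subgraphs of large prime graphs~\cite{CKOS16}, a fact that Beaton and Cameron~\cite{BC26} applied to critical graphs. The sets $A_i\cup B_i$ in the proof of Theorem~\ref{thm:spider} resemble the two-part components that are recoloured in~\cite{JJGH25}. The third part that we add to them was suggested by the complete bipartite graph with a subdivided perfect matching, which appears in the structure theorem for $(P_6,\text{triangle})$-free graphs~\cite{CSSZ18}.

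Section~\ref{sec:pre} fixes the notation and contains two easy lemmas. Section~\ref{sec:recolour} proves the recolouring lemma, and Section~\ref{sec:proofs} proves the main theorem.

\section{Preliminaries}\label{sec:pre}

Let $G$ be a graph and $X\subseteq V(G)$. A vertex outside $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, \emph{anti-complete} to $X$ if it is adjacent to none of $X$, and \emph{mixed} on $X$ otherwise. A set is complete or anti-complete to $X$ if each of its vertices is. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $M(X)$ for the set of vertices anti-complete to $X$. Connectivity and components of $X$ refer to the induced subgraph $G[X]$, and an edge is identified with the set of its two ends. We say that $(p,q,r,s;t)$ \emph{is a bull} if $p\dd q\dd r\dd s$ is an induced path and $t$ is adjacent to $q$ and $r$ but not to $p$ or $s$.

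A \emph{leg at} a vertex $v$ is an edge of $G-v$ with exactly one end adjacent to $v$. When a leg is written $ab$ or $a_ib_i$, the end adjacent to $v$ is $a$ or $a_i$. An \emph{$m$-spider} consists of a vertex $v$, its \emph{centre}, and $m$ pairwise anti-complete legs at $v$. If $v$ is mixed on a connected set, then that set contains a leg at $v$. So a vertex that is mixed on $m$ pairwise anti-complete connected sets is the centre of an $m$-spider.

\begin{theorem}[Ramsey's theorem~\cite{R30}]
For all positive integers $r,c,n$ there is an $N$ such that, whenever each $r$-element subset of an $N$-element set is given one of $c$ labels, there are $n$ elements all of whose $r$-element subsets have the same label.
\end{theorem}

\begin{lemma}\label{lem:components}
For all $k,n\geq 1$ there is an $N$ such that every $P_6$-free graph $G$ with at least $N$ vertices and clique number at most $k$ has a clique $H$, possibly empty, for which the set of vertices complete to $H$ has at least $n$ components.
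\end{lemma}
\begin{proof}
We use induction on $k$. For $k=1$, take $N=n$ and $H=\emptyset$. For $k>1$, let $d$ be the value of $N$ for $k-1$. If some vertex $h$ has degree at least $d$, apply induction to its neighbourhood and add $h$ to the clique obtained. Otherwise each component of $G$, having diameter at most $4$, has at most $(d+1)^4$ vertices. So $N=n(d+1)^4$ and $H=\emptyset$ suffice.
\end{proof}

\begin{lemma}\label{lem:three}
Let $a_1b_1$, $a_2b_2$, $a_3b_3$ be pairwise anti-complete legs at $v$ in a bull-free graph. If a vertex $w$ is complete to $\{a_1,b_1,b_2\}$, then it is complete to $\{a_3,b_3\}$.
\end{lemma}
\begin{proof}
The vertex $w$ is adjacent to $v$, or else $(v,a_1,w,b_2;b_1)$ is a bull. Then it is adjacent to $a_3$, or else $(a_3,v,w,b_2;a_1)$ is a bull. Finally it is adjacent to $b_3$, or else $(b_3,a_3,w,b_2;v)$ is a bull.
\end{proof}

\section{Recolouring lemma}\label{sec:recolour}

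A \emph{piece} is a nonempty vertex set $Z$ together with a partition into three parts $Z^1,Z^2,Z^3$, some of which may be empty. The next lemma is the only place where we use that a critical graph is minimal.

\begin{lemma}\label{lem:recolour}
For all $k,t\geq 1$, the following holds for all sufficiently large $n$. If $Z_1,\ldots,Z_n$ are disjoint pieces in a $k$-vertex-critical graph $G$, then there are an index $i$, a set $T$ of $t$ indices greater than $i$, a number $p\in\{1,2,3\}$ and a vertex $w\notin Z_i\cup\bigcup_{j\in T}Z_j$ such that $w$ has a neighbour in $Z_i^p$ and a nonneighbour in $Z_j^p$ for each $j\in T$.
\end{lemma}
\begin{proof}
A \emph{palette} is a triple $(L^1,L^2,L^3)$ of subsets of $\{1,\ldots,k-1\}$, so there are $q=8^{k-1}$ palettes. A piece $Z$ \emph{accepts} this palette if $G[Z]$ has a colouring in which each part $Z^p$ uses only colours from $L^p$. If $n>2^q(qt+1)$, then some $qt+2$ of the pieces accept exactly the same palettes. Let $Z_i$ be the first of them, and colour $G-Z_i$ with the colours $1,\ldots,k-1$. Among the other $qt+1$ pieces we can find $t+1$ pieces $Z_j$, and one palette $(L^1,L^2,L^3)$, such that for each of them and each $p$ the set of colours on $Z_j^p$ is exactly $L^p$.

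These pieces accept this palette, and therefore so does $Z_i$. Colour $Z_i$ accordingly. As $G$ is not $(k-1)$-colourable, some vertex $w\notin Z_i$ now has a neighbour of its own colour in some part $Z_i^p$. This colour lies in $L^p$, so it appears on each of the $t+1$ sets $Z_j^p$. At least $t$ of these pieces $Z_j$ do not contain $w$, and in each of them $w$ has a nonneighbour in $Z_j^p$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with the critical graphs that have no large spider, and then show that there are no others.

\begin{theorem}\label{thm:nospider}
For all $k,m\geq 1$, only finitely many $k$-vertex-critical $(P_6,\text{bull})$-free graphs have no $m$-spider.
\end{theorem}
\begin{proof}
Suppose that $G$ is such a graph and that its order is sufficiently large in terms of $k$ and $m$. By Lemma~\ref{lem:components}, there is a clique $H$ such that the set $W$ of vertices complete to $H$ has as many components as we need. In the two claims below, ``sufficiently long'' depends only on $k$, $m$ and $n$.

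\begin{enumerate}[label=(\arabic*),series=claims]

\item\label{clm:later}
For every $n$, each sufficiently long sequence of distinct components of $W$ has a subsequence $D_1,\ldots,D_n$ with vertices $x_i\in N(D_i)\setminus(H\cup W)$ such that $x_i$ is anti-complete to $D_j$ for all $j>i$.

\begin{subproof}
Regard each component as a piece whose second and third parts are empty, and apply Lemma~\ref{lem:recolour} with $t$ large. We obtain a component $D_1$ and a vertex $x_1\in N(D_1)$ with a nonneighbour in each of $t$ later components. We have $x_1\notin W$ because $D_1$ is a component of $W$, and $x_1\notin H$ because $H$ is complete to $W$. Since $x_1$ is mixed on fewer than $m$ components, it is anti-complete to more than $t-m$ of the later ones. Apply induction on $n$ to these.
\end{subproof}

\item\label{clm:earlier}
In \ref{clm:later} we may also require that $\{x_1,\ldots,x_n\}$ is stable and that $x_i$ is complete to $D_j$ for all $j<i$.

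\begin{subproof}
We may assume that $n>m$. Apply \ref{clm:later} with a much larger length. The vertices $x_i$ are distinct, each has a nonneighbour in $H$, and $|H|\leq k$. So we can pass to a subsequence in which they have a common nonneighbour $h\in H$ and lie in one class of a $k$-colouring of $G$. Label each pair $j<i$ according to whether $x_i$ is mixed on, anti-complete to or complete to $D_j$. By Ramsey's theorem we can keep $n$ indices, renumbered $1,\ldots,n$, on which the label is constant. If it is ``mixed'', then $x_n$ is the centre of an $m$-spider. If it is ``anti-complete'', then $h$ is mixed on the pairwise anti-complete connected sets $D_i\cup\{x_i\}$, and so is the centre of an $m$-spider. Hence it is ``complete''.
\end{subproof}

\end{enumerate}

Apply \ref{clm:earlier}, and then apply it again to the resulting subsequence in reverse order. This gives components $D_1,\ldots,D_9$ and stable sets $\{x_1,\ldots,x_9\}$ and $\{y_1,\ldots,y_9\}$ outside $W$ such that, choosing any $u_j\in D_j$, we have for all $i\neq j$
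\[
x_iu_j\in E(G)\iff j<i,\qquad\qquad y_iu_j\in E(G)\iff j>i.
\]
Let $y\in\{y_4,y_6\}$. Then $y$ is nonadjacent to $x_8$, or else $(u_1,x_8,y,u_9;u_7)$ is a bull. So $y$ is adjacent to $x_2$, or else $x_2\dd u_1\dd x_8\dd u_7\dd y\dd u_9$ is an induced $P_6$. But now $u_3\dd x_8\dd u_5\dd y_4\dd x_2\dd y_6$ is an induced $P_6$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:spider}
For every $k$ there is an $m$ such that no $k$-vertex-critical $(P_6,\text{bull})$-free graph has an $m$-spider.
\end{theorem}
\begin{proof}
Suppose that $G$ is such a graph and has an $m$-spider with centre $v$. Unless stated otherwise, a \emph{leg} is any leg at $v$, whether or not it belongs to the spider. A number is \emph{large} if it is bounded below by a function of $k$ and $m$ that tends to infinity with $m$. We will enlarge some of the legs to pieces that violate Lemma~\ref{lem:recolour}. A leg $g$ \emph{separates} two legs if they lie in different components of $M(g)$.

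\begin{enumerate}[label=(\arabic*),resume=claims]

\item\label{clm:path}
Let $g$ be a leg. If one edge of an induced path in $G[M(g)]$ is a leg, then all of its edges are legs.

\begin{subproof}
Write $g=ab$, and note that $v\notin M(g)$. If the claim fails, the path has a subpath $p\dd q\dd r$ in which $qr$ is a leg and $pq$ is not. If $p$ and $q$ are adjacent to $v$, then $(r,q,v,a;p)$ is a bull. Otherwise $p\dd q\dd r\dd v\dd a\dd b$ is an induced $P_6$.
\end{subproof}

\item\label{clm:separate}
If $e,f,g$ are pairwise anti-complete legs, then $g$ separates $e$ and $f$, or $e$ separates $f$ and $g$.

\begin{subproof}
Suppose not. Let $P$ be a shortest path from $e$ to $f$ in $G[M(g)]$, with second vertex $p$ and third vertex $q$. If $p$ is complete to $e$, then $q\dd p\dd z$ is an induced path for both $z\in e$. This contradicts \ref{clm:path}, since exactly one of the two edges $pz$ is a leg. So $p$ is mixed on $e$. In the same way, the second vertex $p'$ of a shortest path $P'$ from $g$ to $f$ in $G[M(e)]$ is mixed on $g$, and $p\neq p'$ because $p\in M(g)$. In the connected set $(V(P)\setminus e)\cup f\cup(V(P')\setminus g)$, only $p$ has a neighbour in $e$ and only $p'$ has a neighbour in $g$. An induced path from $p$ to $p'$ in this set, extended by $e$ and $g$, is an induced path on at least six vertices.
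\end{subproof}

\item\label{clm:chain}
There are pairwise anti-complete sets $D_1,\ldots,D_n$, with $n$ large and each $D_i$ containing a leg, such that
\begin{itemize}
\item the legs in $D_i$ form a connected spanning subgraph of $G[D_i]$, and
\item if $i<j$, then each vertex of $N(D_i)$ has a neighbour in every leg in $D_j$.
\end{itemize}

\begin{subproof}
Order the legs of the spider, and label each triple $e<f<g$ according to whether $g$ separates $e$ and $f$. Take a large set of legs on which the label is constant. By \ref{clm:separate}, its last or its first member separates every two of the others. Call this member $g$. Then a large number of components of $M(g)$ contain a leg. Each of them has the first property, since by \ref{clm:path} an induced path in it from a neighbour to a nonneighbour of $v$ consists of legs.

For two such components, write $D\to D'$ if each vertex of $N(D)$ has a neighbour in every leg in $D'$. Suppose that neither $D\to D'$ nor $D'\to D$. Then some $y\in N(D)$ is anti-complete to a leg $e'$ in $D'$, and some $y'\in N(D')$ is anti-complete to a leg $e$ in $D$. As $D$ is a component of $M(g)$, we have $y\in N(g)$. So $D\cup\{y\}\cup g$ is a connected subset of $M(e')$, and $e'$ does not separate $e$ and $g$. Likewise $e$ does not separate $g$ and $e'$, contrary to \ref{clm:separate}. Thus every pair is related in at least one direction. Ramsey's theorem for pairs now gives the required sequence, after reversing the order if necessary.
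\end{subproof}

\end{enumerate}

Let $A_i$ be the set of neighbours of $v$ in $D_i$, and let $B_i=D_i\setminus A_i$. From now on $a_ib_i$ denotes a leg in $D_i$; by \ref{clm:chain}, it can be chosen through any given vertex of $D_i$. Call a vertex \emph{full} if it is complete to every $D_i$.

\begin{enumerate}[label=(\arabic*),resume=claims]

\item\label{clm:full}
After passing to a subsequence, with $n$ still large, we may assume that every vertex with neighbours in $B_i$, $B_j$ and $A_l$, for distinct $i,j,l$, is full.

\begin{subproof}
Call a vertex $y$ \emph{bad} for $\{i,j,l\}$ if it has neighbours $b_i,b_j,a_l$ in these sets and is not full. Suppose that $y$ is complete to a leg in some $D_s$, where by symmetry $s\neq j$. By Lemma~\ref{lem:three}, $y$ is complete to every $D_r$ with $r\neq s,j$. A second application, using two of these sets, shows that $y$ is full, a contradiction. So $y$ is complete to no leg in any $D_s$. It follows that $y$ is nonadjacent to $v$, or else $(b_i,y,a_l,b_l;v)$ is a bull. Moreover, $y$ has a neighbour in every leg $a_sb_s$, since otherwise, assuming by symmetry that $s\neq i$, the path $y\dd b_i\dd a_i\dd v\dd a_s\dd b_s$ is induced. Thus $y$ has exactly one neighbour in every leg in $D_s$. By the first property in \ref{clm:chain}, its neighbourhood in each $D_s$ is either $A_s$ or $B_s$.

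Fix a $k$-colouring of $G$. For each triple of indices that has a bad vertex, choose one and label the triple with its colour. Label the other triples ``none''. Pass to a large subsequence on which the label is constant, and suppose that the label is a colour, so that the chosen vertices form a stable set. For a chosen vertex $y$, let $J(y)$ be the set of remaining indices $s$ for which $y$ is complete to $B_s$. It contains exactly two indices of any triple for which $y$ was chosen.

If $J(y)$ contains three indices $i,j,l$, let $y'$ be the vertex chosen for this triple, say with $l\notin J(y')$. Then $y\dd b_i\dd y'\dd a_l\dd v\dd a_j$ is an induced $P_6$. So $|J(y)|=2$ for all chosen $y$. Now let $y$ and $y'$ be chosen for two disjoint triples, with $J(y)=\{i,j\}$ and $l\in J(y')$. Then $b_j\dd y\dd b_i\dd a_i\dd y'\dd b_l$ is an induced $P_6$. Hence the label is ``none''.
\end{subproof}

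\end{enumerate}

For $i<n$, let $Y_i$ be the set of vertices in $N(D_i)$ that have a neighbour in $B_i$ and in no other $B_j$. A vertex of $N(D_i)\setminus Y_i$ with a neighbour in $B_i$ has a neighbour in a second set $B_j$, so \ref{clm:full} implies the following.

\begin{enumerate}[label=(\arabic*),resume=claims]

\item\label{clm:notY}
If a vertex of $N(D_i)\setminus Y_i$ has neighbours in $B_i$ and in two sets $A_l$ with $l\neq i$, then it is full.

\item\label{clm:Y}
For $j\neq i$, the set $Y_i$ is complete to $A_j$ and, if $j<n$, anti-complete to $Y_j$.

\begin{subproof}
Let $y\in Y_i$ be adjacent to $b_i$. By \ref{clm:chain}, $y$ is complete to $A_n$. It is nonadjacent to $v$, or else $(b_i,y,a_n,b_n;v)$ is a bull. For $j\neq i,n$, it is adjacent to every $a_j\in A_j$, or else $b_i\dd y\dd a_n\dd v\dd a_j\dd b_j$ is an induced $P_6$. Finally, if $y$ is adjacent to some $y'\in Y_j$, choose $b_j$ adjacent to $y'$. Then $(b_i,y,y',b_j;a_n)$ is a bull.
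\end{subproof}

\end{enumerate}

The sets $Z_i=D_i\cup Y_i$ for $i<n$, with parts $A_i,B_i,Y_i$, are disjoint pieces. If $m$ is sufficiently large, Lemma~\ref{lem:recolour} applies to them with $t=3$ and yields $i$, $T$, $p$ and $w$. For ease of notation we write $1$ for $i$ and $2,3,4$ for the members of $T$, in any order.

\medskip
\noindent{\bf Case 1.} \emph{$w$ has a neighbour in $A_1$ and a nonneighbour in each of $A_2,A_3,A_4$.}
By \ref{clm:chain}, $w$ has neighbours in $B_2$ and $B_3$. So $w$ is full by \ref{clm:full}, a contradiction.

\medskip
\noindent{\bf Case 2.} \emph{$w$ has a neighbour in $B_1$ and a nonneighbour in each of $B_2,B_3,B_4$.}
By \ref{clm:chain}, $w$ has neighbours in $A_2$ and $A_3$. So $w$ is full by \ref{clm:notY}, a contradiction.

\medskip
\noindent{\bf Case 3.} \emph{$w$ has a neighbour $y_1\in Y_1$ and a nonneighbour $y_j\in Y_j$ for $j=2,3,4$.}
For $1\leq j\leq 4$, choose the leg $a_jb_j$ so that $b_j$ is adjacent to $y_j$. By \ref{clm:Y}, for $j\neq l$ the edges between $\{a_j,b_j,y_j\}$ and $\{a_l,b_l,y_l\}$ are exactly $a_jy_l$ and $y_ja_l$.

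Suppose that $w$ is anti-complete to $a_1b_1$. Then $y_1$ is nonadjacent to $a_1$, or else $(w,y_1,a_1,y_2;b_1)$ is a bull. So $w$ is adjacent to $b_j$ for $j=2,3$, or else $w\dd y_1\dd b_1\dd a_1\dd y_j\dd b_j$ is an induced $P_6$. But then $b_3\dd w\dd b_2\dd y_2\dd a_1\dd b_1$ is an induced $P_6$. Hence $w$ has a neighbour in $a_1b_1$, and in particular $w\in N(D_1)$.

Suppose next that $w$ is nonadjacent to two of $b_2,b_3,b_4$, say $b_2$ and $b_3$. By \ref{clm:chain}, it is adjacent to $a_2$ and $a_3$. It is also adjacent to $b_1$, or else $(b_1,y_1,a_2,b_2;w)$ is a bull. So $w$ is full by \ref{clm:notY}, a contradiction.

We may therefore assume that $w$ is adjacent to $b_2$ and $b_3$. Then $w$ is adjacent to $b_1$: it has a neighbour in $a_1b_1$, and if it is adjacent to $a_1$, then it is full by \ref{clm:full}. Now $y_1b_1$, $y_2b_2$ and $y_3b_3$ are pairwise anti-complete legs at any vertex of $A_n$, and $w$ is complete to $\{y_1,b_1,b_2\}$. By Lemma~\ref{lem:three}, $w$ is adjacent to $y_3$, a contradiction.
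\end{proof}

The main theorem follows by combining these two results.

\begin{theorem}\label{thm:main}
For every $k\geq 1$, and in particular for $k=5$, the number of $k$-vertex-critical $(P_6,\text{bull})$-free graphs is finite.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:spider}, there is an $m$ such that none of these graphs has an $m$-spider. Apply Theorem~\ref{thm:nospider} with this $m$.
\end{proof}

\end{document}
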